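\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.3in,8.8in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\del}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tU}{\widetilde U}
\newcommand{\tN}{\widetilde N}
\newcommand{\wa}{\mathbf a}
\newcommand{\wb}{\mathbf b}
\newcommand{\wc}{\mathbf c}
\newcommand{\ww}{\mathbf w}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\TB}{TB}

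\begin{document}

\title{An adjunction inequality for the Rasmussen invariant in $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Willis defined an $s$-invariant for links in $\RP^3$ and used it to bound the genus of cobordisms in $I\times\RP^3$. We extend their bound to a sharp adjunction inequality, valid in every homology class, for surfaces in the disk bundle of Euler number $-2$ over $S^2$ and in its blow-ups. This proves a conjecture of Ren. We also construct freely $2$-periodic ribbon knots that are topologically equivariantly slice but have arbitrarily large smooth equivariant slice genus, answering questions of Boyle--Musyt and Manolescu--Willis.
\end{abstract}

\maketitle

\section{Introduction}

Rasmussen's invariant \cite{Ras} bounds the genus of surfaces in the four-ball. It also constrains surfaces in some other four-manifolds: an adjunction inequality in connected sums of $\bCP$ was proved for null-homologous surfaces in \cite{MMSW}, and for all surfaces by Ren \cite{RenLee}.

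In \cite{MW}, Manolescu and Willis deformed the Khovanov homology of links in $\RP^3$ \cite{APS,Man,Gab} and extracted an $s$-invariant from it. (For later variants and for functoriality, see \cite{Chen,Rush,RY}.) Their main theorem \cite[Theorem 1.2]{MW}, with the direction of the cobordism reversed, says that
\begin{equation}\label{eq:MW}
s(L_1)\le s(L_0)-\chi(\Sigma)
\end{equation}
whenever $\Sigma\subset I\times\RP^3$ is an oriented cobordism from $L_0$ to $L_1$ all of whose components meet $L_1$. They conjectured a similar bound for null-homologous surfaces in the disk bundle $DTS^2$. Ren \cite{RenDT} proved it, conjectured a bound for every class $k\in H_2(DTS^2,\RP^3)\cong\Z$, and established the cases $|k|\le3$.

In this paper we prove the general inequality. Let $D(-2)$ be the disk bundle over $S^2$ of Euler number $-2$, that is, $DTS^2$ with the opposite orientation, and let $S$ be its zero section. Surfaces are smooth unless we say otherwise. We set $s(\varnothing)=1$. The $s$-invariant may be taken over $\Q$ or over any field of characteristic different from $2$.

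\begin{theorem}\label{thm:adj}
Let $W$ be either $(I\times\RP^3)\#\ell\,\bCP$ or $(D(-2)\setminus\mathring B^4)\#\ell\,\bCP$, viewed as a cobordism to $\RP^3$ from $\RP^3$ or from $S^3$. Let $\Sigma\subset W$ be an oriented cobordism from $L_0$ to $L_1$, all of whose components meet $L_1$. Let $a_1,\dots,a_\ell$ be its intersection numbers with the exceptional spheres. Put $k=0$ in the first case and $k=\Sigma\cdot S$ in the second. Then
\[
s(L_1)\le s(L_0)-\chi(\Sigma)+\Big\lfloor\frac{k^2}{2}\Big\rfloor+\sum_{i=1}^{\ell}\big(a_i^2-|a_i|\big).
\]
\end{theorem}

The terms involving $a_i$ come from \cite{RenLee}; what is new is the term involving $k$. In particular, Ren's conjecture holds.

\begin{corollary}\label{cor:ren}
If a knot $K\subset\RP^3$ bounds a connected oriented surface of genus $g$ in $DTS^2$, representing $k\in H_2(DTS^2,\RP^3)\cong\Z$, then
\[
-s(K)\le 2g+\lfloor k^2/2\rfloor .
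\]
Equality is attained for every $k\in\Z$ and every $g\ge0$.
\end{corollary}

As explained in \cite{MMSW,MW,RenDT}, such inequalities come down to one family of links. Let $T_{p,q}\subset\del D(-2)=\RP^3$ consist of $p+q$ circle fibers, with $p$ of them oriented one way and $q$ the other. It is the projective closure of the positive half twist on $p+q$ strands. The following formula was conjectured in \cite{RenDT}, and proved there when $|p-q|\le3$.

\begin{theorem}\label{thm:twist}
For all $p,q\ge0$, we have $s(T_{p,q})=\lfloor(p-q)^2/2\rfloor-p-q+1$.
\end{theorem}

Ren identified the missing step as the injectivity of a certain saddle map \cite[Section 3.3]{RenDT}. His argument, like that of Sto\v{s}i\'c \cite{Sto}, counts dimensions in a fixed homological degree. We count instead along the lowest diagonal of Khovanov homology, which turns out to have dimension $2^{\lfloor (p+q)/2\rfloor}$. Lee homology is too small to give this number as a lower bound. We obtain it from a version of the Batson--Seed deformation \cite{BS} in $\RP^3$.

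Let us turn to freely $2$-periodic knots. These are the lifts $\tK\subset S^3$ of class-1 (that is, homologically essential) knots $K\subset\RP^3$. We write $g_4(K)$ for the least genus of a cobordism in $I\times\RP^3$ from $K$ to $U_1=\RP^1$. Theorem 1.9 of \cite{MW} gives two pairs of freely $2$-periodic knots that are concordant, but not through an annulus invariant under the standard involution. It was left open whether a slice knot can fail to be equivariantly slice; see \cite[Question 1]{BM} and \cite[Question 6.8]{MW}. We show that it can, by an arbitrarily large amount.

\begin{theorem}\label{thm:periodic}
For each $n\ge1$ there is a class-1 knot $K\subset\RP^3$ with the following properties.
\begin{enumerate}[(a)]
\item The lift $\tK\subset S^3$ is ribbon.
\item $\tK$ bounds a locally flat disk in $B^4$ that is invariant under $x\mapsto-x$.
\item $s(K)=2g_4(K)=2n$.
\item Among smooth oriented surfaces in $B^4$ with boundary $\tK$ that are invariant under some smooth involution extending the antipodal map, the least genus is $2n$.
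\end{enumerate}
\end{theorem}

Part (c) uses Theorem~\ref{thm:adj} only for $|k|=1$, where Ren's calculation suffices. Part (d) also uses the Ozsv\'ath--Szab\'o invariant $\tau$. Since $s(\tK)=0$, we see that $2s(K)-s(\tK)$ is unbounded on knots.

\medskip
\textbf{Organization of the paper.} In Section~\ref{sec:complex} we recall the complex from \cite{MW} and introduce some operators on it. In Section~\ref{sec:BS} we construct the Batson--Seed deformation. Section~\ref{sec:twist} contains the proof of Theorem~\ref{thm:twist}, and Section~\ref{sec:cob} those of Theorem~\ref{thm:adj} and Corollary~\ref{cor:ren}. In Section~\ref{sec:app} we prove Theorem~\ref{thm:periodic} and list two open problems.

\section{The deformed complex and the diagonal grading}\label{sec:complex}

\subsection{Conventions}
A diagram $D$ is drawn in an oriented disk whose antipodal boundary points are identified. We use the deformed complex of \cite[Section 2]{MW} with its first parameter set to $1$, and call it $(C(D),\del)$. Every circle in a resolution, essential or not, then carries the Frobenius algebra $V=\Z[t,X]/(X^2-t)$, with
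\[
\Delta(1)=1\otimes X+X\otimes1,\qquad\Delta(X)=X\otimes X+t\,(1\otimes1).
\]

The sign rules (P), (O), (C) of \cite{MW} amount to the following. The circles of each resolution are ordered and oriented. Exchanging two circles acts by $-1$, and reversing a circle acts by $X\mapsto-X$ on its factor. At a crossing $c$ the strands are given local orientations, and we name the four ends so that these run from SW to NE and from SE to NW. An orientation of a smoothing is \emph{consistent} at $c$ if it points outward at NE and SW, and inward at NW and SE.

If the saddle at $c$ merges or splits circles, orient the circles near $c$ consistently and list them first, with the western or northern one in front. The edge map is then the multiplication $m$ or the comultiplication $\Delta$. If the saddle takes one circle to one circle, no consistent orientation exists and the edge map is zero. Write $d_c$ for the sum of the edge maps at $c$, so that $\del=\sum_c d_c$. By \cite[Theorem 2.10]{MW}, $\del^2=0$.

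The \emph{diagonal grading} of a generator is
\[
\delta=\#(\text{circles labeled }1)-\#(\text{circles labeled }X).
\]
We have $\del=\del_0+t\Phi$, where $\del_0$ lowers $\delta$ by $1$ and $\Phi$ raises it by $3$. Fix a field $\F$, and let $H^a(D)$ be the homology of $\del_0$ over $\F$ in degree $\delta=a$.

If $D$ is oriented with writhe $w(D)$, then $\delta+w(D)$ is the quantum grading minus the homological grading. Hence, by \cite[Theorem 2.18]{MW}, diagrams of the same oriented link satisfy
\begin{equation}\label{eq:shift}
H^{a}(D)\cong H^{a+w(D)-w(D')}(D').
\end{equation}
In particular, adding a negative kink raises $\delta$ by one. If $D_0,D_1$ are the resolutions of $D$ at a crossing, then $C(D_1)$ is a subcomplex with quotient $C(D_0)$, and we get an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^a(D_1)\to H^a(D)\to H^a(D_0)\to H^{a-1}(D_1)\to\cdots.
\end{equation}

\subsection{Dots and reversed saddles}
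Give $D$ an orientation, and use it for the local orientations. An \emph{edge} of $D$ is an arc in $\RP^2$ between consecutive crossings, or a component with no crossings. For an edge $e$, let $x_e$ act on each resolution as multiplication by $\pm X$ on the circle containing $e$, the sign being $+$ when $e$ and the circle are oriented alike.

Switching a crossing $c$ does not change the set of resolutions. Let $h_c$ be the map $d_c$ of the switched diagram, formed with the same orderings and orientations. It runs backward along the edges of the cube, and at $t=0$ it lowers $\delta$ by $1$.

\begin{lemma}\label{lem:dots}
The maps $x_e$ commute with each other and with all $d_c$ and $h_c$, and $x_e^2=t$. For $c\ne c'$, each of $d_c,h_c$ anticommutes with each of $d_{c'},h_{c'}$. Moreover $d_c^2=h_c^2=0$ and
\begin{equation}\label{eq:homotopy}
d_ch_c+h_cd_c=x_{NE}-x_{SW}=x_{SE}-x_{NW}.
\end{equation}
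\end{lemma}

\begin{proof}
With consistent orientations, a merge or a split preserves the direction in which every edge is traversed. Since $m$ and $\Delta$ are $V$-linear in each factor, the first statement follows. The anticommutation relations are components of $\del^2=0$ for the diagrams obtained by switching some of $c,c'$, and $d_c^2=h_c^2=0$ is clear.

The ordering and orientation prescribed on a resolution do not depend on whether it is the source or the target of the saddle. So, for a merge or a split, the left side of \eqref{eq:homotopy} is $\Delta m=X\otimes1+1\otimes X$ or $m\Delta=2X$. In both cases this is the sum of the actions of $X$ on the two consistently oriented arcs at $c$. The consistent orientation agrees with that of $D$ at NE and SE, and disagrees at SW and NW. This gives \eqref{eq:homotopy}. In the remaining case a single circle is consistent along exactly one of the two arcs, and all three expressions vanish.
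\end{proof}

\subsection{Filtration levels}
Suppose that $\operatorname{char}\F\ne2$ and set $t=1$. The Lee generator $\s_o$ of \cite[Section 3]{MW} is, up to scale, the vector in the oriented resolution fixed by all the $x_e$. Let $\lev(D)$ be the largest $a$ such that $[\s_o]$ has a representative supported in degrees $\delta\ge a$. By \cite[Section 4.1]{MW}, the quantum filtration level of $[\s_o]$ is $s(L)-1$. Therefore
\begin{equation}\label{eq:slev}
s(L)=\lev(D)+w(D)+1.
\end{equation}

\begin{lemma}\label{lem:level}
Let $D_1$ be the $1$-resolution of $D$ at a negative crossing, with the induced orientation. Suppose that $\lev(D_1)=b$, that $H^a(D)=0$ for $a<b$, and that $H^b(D_1)\to H^b(D)$ is injective. Then $\lev(D)=b$.
\end{lemma}

\begin{proof}
The two diagrams have the same oriented resolution and the same Lee generator. Represent its class in $C(D_1)$ by a cycle $z$ supported in degrees $\ge b$. In particular $\lev(D)\ge b$. The lowest term $z_b$ is a $\del_0$-cycle. It is nonzero in $H^b(D_1)$, since otherwise we could raise the level. Hence it is nonzero in $H^b(D)$.

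Suppose that $z-\del u$ is supported in degrees $>b$ for some $u\in C(D)$. If the lowest term of $u$ has degree less than $b$, it is a $\del_0$-cycle, hence equal to some $\del_0v$, and we replace $u$ by $u-\del v$. After finitely many steps $u$ is supported in degrees $\ge b$. Then $z_b=\del_0u_{b+1}$, a contradiction.
\end{proof}

\section{A Batson--Seed deformation in $\RP^3$}\label{sec:BS}

We now adapt the construction of \cite{BS}. Assign to each component of an oriented diagram $D$ a \emph{weight}, taken from variables $y_1,\dots,y_r$; repetitions are allowed. At a crossing $c$, let $y_c'$ and $y_c''$ be the weights of the strands ending at NE and at NW. On $C(D)\otimes\Z[y]$ define
\[
\del_y=\sum_c\big(d_c+(y_c'-y_c'')h_c\big).
\]
By Lemma~\ref{lem:dots},
\[
\del_y^2=\sum_c\big(y_c'(x_{NE}-x_{SW})+y_c''(x_{NW}-x_{SE})\big).
\]
This is zero, because each edge appears once as an outgoing edge and once as an incoming edge, with the same weight.

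At $t=0$ the differential $\del_y$ lowers $\delta$ by one. We denote its homology over $\Q(y)$ or $\F_2(y)$ by $H_y^a(D;\Q)$ or $H^a_y(D;\F_2)$. The rank of a matrix over a domain cannot increase under a homomorphism to a field. Thus, for every field $\F$,
\begin{equation}\label{eq:semi}
\dim H^a_y(D;\Q)\le\dim H^a_y(D;\F_2),\qquad \dim H^a_y(D;\Q)\le\dim_\F H^a(D).
\end{equation}

\begin{proposition}\label{prop:rank}
If $D$ has $d$ components, then $\sum_a\dim H_y^a(D;\Q)\ge2^d$.
\end{proposition}

\begin{proof}
By the same remark about ranks, it is enough to bound the homology of $\del_y$ over $\Q(y,\sqrt t)$. Over this field the complex splits into joint eigenspaces of the $x_e$. Given an orientation $o$ of the link, consider the eigenspace where $x_e=\sqrt t$ on the edges along which $o$ agrees with the orientation of $D$, and $x_e=-\sqrt t$ on the others. A resolution contributes to it only if $o$ orients each of its circles coherently. Only the oriented resolution for $o$ does so, and it contributes one dimension. We get $2^d$ one-dimensional summands, and each survives in homology.
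\end{proof}

By \eqref{eq:semi}, upper bounds may be proved in characteristic $2$, where signs and orientations play no role.

\begin{proposition}\label{prop:split}
Suppose that $D$ has $r$ components with distinct weights, that each component is an embedded curve in $\RP^2$, and that at most one is essential. Then $H_y(D;\F_2)$ has the same graded dimension as $V^{\otimes r}$ at $t=0$. In particular its total dimension is $2^r$, and it has dimension one in degree $-r$.
\end{proposition}

\begin{proof}
We show that $H_y(D;\F_2)$ is unchanged by crossing changes and by the second and third Reidemeister moves, when the strands involved have distinct weights. This is enough. Indeed, we can shrink the inessential curves one at a time, across the disks they bound, until the diagram has no crossings. A generic such isotopy passes only through tangencies and triple points between distinct components. After crossing changes, each of these is one of the moves $\sigma_1\sigma_1^{-1}\leftrightarrow1$ or $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$.

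\emph{Crossing changes.} Let $\lambda=y_c'+y_c''\ne0$. Switching $c$ replaces $d_c+\lambda h_c$ by $h_c+\lambda d_c$. Multiplication by $\lambda$ on all resolutions with a $1$-smoothing at $c$ is an isomorphism between the two complexes.

\emph{Reidemeister moves.} In characteristic $2$ and at $t=0$ we have $m\Delta=0$. So we get a TQFT for unoriented dotted surfaces by using the usual maps for planar surfaces and sending every other connected surface to zero; compare \cite{TT}. It satisfies Bar-Natan's local relations \cite[Section 11.2]{BN}, and it produces our maps $d_c$, $h_c$ and $x_e$. We may therefore work in his dotted cobordism category for the small disk where the move takes place. The argument below is modeled on the uniqueness of $y$-ifications in \cite{GH}.

Let $(B,d)$ and $(B',d)$ be the formal complexes of the two braids. On each, let $h=\sum(y_c'+y_c'')h_c$, summed over the crossings in the disk. Then $h^2=0$. By neck cutting and telescoping, $dh+hd=\omega$, where $\omega$ is the sum over the boundary points of the weight times a dot. This $\omega$ commutes with all morphisms.

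Choose a degree-preserving homotopy equivalence $f_0\colon B\to B'$, as in \cite{BN}. Composition with a braid complex is an equivalence of homotopy categories. So the complex $\operatorname{Hom}(B,B')$ is homotopy equivalent to the endomorphisms of a crossingless tangle, and has no homology in negative homological degrees. We construct maps $f_j$ of homological degree $-2j$, preserving $\delta$, such that
\[
df_{j+1}+f_{j+1}d=hf_j+f_jh .
\]
Suppose that $f_0,\dots,f_j$ have been found, and put $f_{-1}=0$. The commutator of $d$ with the right side is
\[
\omega f_j+f_j\omega+h(hf_{j-1}+f_{j-1}h)+(hf_{j-1}+f_{j-1}h)h=0 .
\]
Thus the right side is a cycle of negative degree, and $f_{j+1}$ exists.

The finite sum $f=\sum f_j$ commutes with $d+h$, and also with all saddles outside the disk. It therefore induces a chain map for $\del_y$. The differential on its cone is the differential on the cone of $f_0$, which is acyclic, plus terms of lower homological degree. Hence $f$ is a quasi-isomorphism.
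\end{proof}

\section{The $s$-invariant of half twists}\label{sec:twist}

Throughout this section we write $r_d=\lceil d/2\rceil$.

\subsection{Layered diagrams}
Mark $2d$ points on the boundary of the disk, numbered clockwise modulo $2d$, so that $i$ is antipodal to $i+d$.

\begin{definition}
Let $u=u_1\cdots u_{2d}$ be a word in which each of $d$ totally ordered letters appears twice. Join the two positions of each letter by an embedded arc, with larger letters passing over smaller ones. The resulting diagram in $\RP^2$ is the \emph{layered diagram} $[u]$.
\end{definition}

These are analogues of the Mikado braids of \cite{DG}. Different choices of arcs are related by second and third Reidemeister moves, so $H([u])$ is well defined. We may draw the arcs as chords, and then the order of two letters matters only if their chords cross. The projective closure of the positive half twist is
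\[
T_d=[1\,2\cdots d\;1\,2\cdots d].
\]

Suppose that $u_i<u_{i+1}$, and let $u'$ be the word with these two entries exchanged. Then $[u]$ is obtained from $[u']$ by adding one crossing next to the boundary, whose $0$-resolution gives back $[u']$. We call it a \emph{positive collar crossing}. Joining its two inner ends, or its two outer ends, makes a negative kink.

If moreover the chords of $u_i$ and $u_{i+1}$ cross and the two letters are consecutive in the order, then the $1$-resolution is also layered. It has a new letter at the positions $i,i+1$, and the two old letters are merged into one at their other positions.

\begin{lemma}\label{lem:vanish}
If $u$ has $d$ letters, then $H^a([u])=0$ for $a<-r_d$.
\end{lemma}

For $T_d$ this bound appears in \cite[Section 3.2]{RenDT}.

\begin{proof}
Sorting $u$ into decreasing order shows that $[u]$ is obtained from a crossingless matching by adding positive collar crossings. We prove the bound for all diagrams of this form, by induction on the number of crossings.

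Without crossings, the diagram consists of circles that pass through the boundary $d$ times in total. Each inessential circle does so at least twice, and at most one circle is essential. So there are at most $r_d$ circles, and the bound holds.

Otherwise, consider an innermost crossing. If the matching joins its two inner ends, it is a negative kink, and we apply \eqref{eq:shift}. If not, both resolutions have the same form with fewer crossings, and we apply \eqref{eq:les}.
\end{proof}

Let $U_0$ denote a small crossingless circle.

\begin{lemma}\label{lem:cap}
Suppose that $u$ has $d$ letters and $u_i=u_{i+1}$.
\begin{enumerate}[(a)]
\item If $u_{i+d}=u_{i+d+1}$, then $[u]$ is isotopic, with the same writhe, to $[u']\sqcup U_0$, where $u'$ is obtained by deleting these four entries.
\item If $u_{i+d}<u_{i+d+1}$, and these are consecutive among the letters other than $u_i$, then $H^a([u])=0$ for $a\le-r_d$.
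\end{enumerate}
\end{lemma}

\begin{proof}
Push the short arc at $i,i+1$ through the boundary, so that it joins the ends at $i+d$ and $i+d+1$. This proves (a). In (b), two chords at consecutive heights are joined into one arc. If they were disjoint, we obtain a layered diagram with $d-2$ letters. If they crossed, we obtain such a diagram with a negative kink. Since $r_{d-2}=r_d-1$, the claim follows from Lemma~\ref{lem:vanish} and \eqref{eq:shift}.
\end{proof}

\subsection{The lowest diagonal}
Let $b_d=\dim_\F H^{-r_d}(T_d)$, so that $b_0=b_1=1$. For $d\ge2$, write $T_d=[\alpha\,\beta\,\ww\;\alpha\,\beta\,\ww]$, where $\ww=1\cdots(d-2)$ and $\alpha<\beta<\ww$. Resolving the collar crossing at the positions $1,2$ gives
\[
D_0=[\beta\,\alpha\,\ww\;\alpha\,\beta\,\ww],\qquad D_1=[\epsilon\,\epsilon\,\ww\;\zeta\,\zeta\,\ww].
\]
By Lemma~\ref{lem:cap}(a), $D_1$ is isotopic to $T_{d-2}\sqcup U_0$, with the same writhe. Together with Lemma~\ref{lem:vanish}, this gives $\dim H^{-r_d}(D_1)=b_{d-2}$.

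\begin{lemma}\label{lem:belt}
We also have $\dim H^{-r_d}(D_0)=b_{d-2}$.
\end{lemma}

\begin{proof}
The arcs $\alpha$ and $\beta$ form a circle around the other strands, and we remove these strands from it one at a time. For $0\le i\le d-2$, split $\ww=\wa\wb$ with $\wa$ of length $i$, and put
\[
M_i=[\beta\,\wa\,\alpha\,\wb\;\alpha\,\wa\,\beta\,\wb],\qquad\alpha,\beta<\wb .
\]
The chords $\alpha$ and $\beta$ cross only the chords in $\wb$. We have $M_0=D_0$. By Lemma~\ref{lem:cap}(a), $M_{d-2}$ is isotopic to $T_{d-2}\sqcup U_0$ with the same writhe. So it suffices to compare $M_i$ with $M_{i+1}$.

Write $\wb=\gamma\,\wc$, and order the letters of $M_i$ by $\wa<\beta<\alpha<\gamma<\wc$. The $0$- and $1$-resolutions of the collar crossing at the positions $i+2,i+3$ are
\[
M_i'=[\beta\,\wa\,\gamma\,\alpha\,\wc\;\alpha\,\wa\,\beta\,\gamma\,\wc]
\quad\text{and}\quad
[\beta\,\wa\,\epsilon\,\epsilon\,\wc\;\zeta\,\wa\,\beta\,\zeta\,\wc].
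\]
In the second word, the entries antipodal to $\epsilon\,\epsilon$ are the consecutive letters $\beta<\zeta$. Lemma~\ref{lem:cap}(b) and \eqref{eq:les} give $H^{-r_d}(M_i)\cong H^{-r_d}(M_i')$.

In $M_i'$ the chords $\alpha$ and $\gamma$ are disjoint, so we may use the order $\wa<\beta<\gamma<\alpha<\wc$. The $0$- and $1$-resolutions of the collar crossing at the positions $d+i+2,d+i+3$ are
\[
M_{i+1}\quad\text{and}\quad[\zeta\,\wa\,\zeta\,\alpha\,\wc\;\alpha\,\wa\,\epsilon\,\epsilon\,\wc].
\]
Now the entries antipodal to $\epsilon\,\epsilon$ are the consecutive letters $\zeta<\alpha$. As before, $H^{-r_d}(M_i')\cong H^{-r_d}(M_{i+1})$.
\end{proof}

\begin{proposition}\label{prop:bottom}
Over any field, $b_d=2^{\lfloor d/2\rfloor}$. For $d\ge2$, the map $\iota\colon H^{-r_d}(D_1)\to H^{-r_d}(T_d)$ is injective.
\end{proposition}

\begin{proof}
Put $\mu=\lfloor d/2\rfloor$ and $r=r_d$. By \eqref{eq:les} and Lemma~\ref{lem:belt},
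\[
b_d\le\operatorname{rank}\iota+b_{d-2}\le2b_{d-2}.
\]
So $b_d\le2^\mu$, and both statements will follow if we show that $b_d\ge2^\mu$ for all $d$.

Draw $T_d$ with $d$ chords, any two of which cross once. Group them into $\mu$ pairs, with one chord left over if $d$ is odd, and give these $r$ groups the weights $y_1,\dots,y_r$. At the $\mu$ crossings within pairs, the coefficient of $h_c$ in $\del_y$ is zero. The number of $1$-smoothings at these crossings therefore filters the complex. In characteristic $2$, the associated graded complex is the sum of the deformed complexes of the $2^\mu$ diagrams obtained by resolving these crossings.

Each chord closes up to an essential curve. Either smoothing of a pair turns its two curves into one embedded inessential curve. Thus each of the $2^\mu$ diagrams satisfies the hypotheses of Proposition~\ref{prop:split}. With \eqref{eq:semi}, we obtain
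\[
\dim H_y^a(T_d;\Q)\le\dim H_y^a(T_d;\F_2)\le2^\mu\dim\,(V^{\otimes r})^{a}
\]
for every $a$. The right sides add up to $2^{\mu+r}=2^d$. By Proposition~\ref{prop:rank}, all these inequalities are equalities. Taking $a=-r$ and using \eqref{eq:semi} again, we get $b_d\ge\dim H^{-r}_y(T_d;\Q)=2^\mu$.
\end{proof}

\subsection{Lee generators}
We will use the following facts from \cite[Propositions 4.7, 4.8 and 4.10]{MW}. A link contained in a ball has the same $s$-invariant as in $S^3$. For a split union or connected sum with such a link $L'$,
\begin{equation}\label{eq:union}
s(L\sqcup L')=s(L)+s(L')-1,\qquad s(L\#L')=s(L)+s(L').
\end{equation}
Taking the mirror of a knot negates $s$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $d=p+q$. Fibers can be permuted by an isotopy, so $T_{p,q}$ is represented by $T_d$ with any $q$ of its components reversed. The writhe is
\[
\binom p2+\binom q2-pq=\frac{(p-q)^2-d}{2}.
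\]
By \eqref{eq:slev}, the theorem is equivalent to $\lev(T_d)=-r_d$.

We induct on $\min(p,q)$. If $pq=0$, the diagram is positive. Its oriented resolution has $r_d$ circles and lies in the lowest homological degree, where there are no boundaries. Since $\s_o$ has a nonzero term $X\otimes\dots\otimes X$, the level is $-r_d$.

If $p,q>0$, orient the chords $\alpha$ and $\beta$ oppositely. Their crossing is then negative, and $D_1$ represents $T_{p-1,q-1}\sqcup U_0$. By induction, \eqref{eq:slev} and \eqref{eq:union}, we have $\lev(D_1)=-r_{d-2}-1=-r_d$. Lemma~\ref{lem:vanish} and Proposition~\ref{prop:bottom} supply the other hypotheses of Lemma~\ref{lem:level}, which finishes the proof.
\end{proof}

\section{Cobordisms}\label{sec:cob}

The passage from Theorem~\ref{thm:twist} to the adjunction inequality follows \cite{MMSW}. We also need \cite[Theorem 1.1]{RenLee}: over any field, the positive torus link $T(n,n)\subset S^3$, oriented so that the signed number of its components is $a$, has
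\begin{equation}\label{eq:RenLee}
s=a^2-|a|-n+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Make $\Sigma$ transverse to the exceptional spheres, meeting the $i$th in $n_i$ points. In the second case, make it transverse to $S$ as well, with $p$ positive and $q$ negative intersections; in the first case put $p=q=0$. Thus $k=p-q$.

Delete thin tubular neighborhoods of these spheres. What remains of $W$ is $I\times\RP^3$ with some open balls removed. Join these balls to $\{0\}\times\RP^3$ by arcs that miss $\Sigma$, and delete neighborhoods of the arcs too. We obtain a cobordism $\Sigma'\subset I\times\RP^3$ to $L_1$ from the split union
\[
L=T_{p,q}\sqcup L_0\sqcup T(n_1,n_1)\sqcup\dots\sqcup T(n_\ell,n_\ell),
\]
in which at most one summand is not contained in a ball. Every component of $\Sigma'$ meets $L_1$, and $\chi(\Sigma')=\chi(\Sigma)-p-q-\sum n_i$. By Theorem~\ref{thm:twist}, \eqref{eq:union} and \eqref{eq:RenLee},
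\[
s(L)=s(L_0)+\lfloor k^2/2\rfloor-p-q+\sum_i\big(a_i^2-|a_i|-n_i\big).
\]
Now apply \eqref{eq:MW} to $\Sigma'$. (If $L$ is empty, first puncture $\Sigma'$ to create an incoming unknot; the result agrees with the convention $s(\varnothing)=1$.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ren}]
Reverse the orientation of $DTS^2$, and apply Theorem~\ref{thm:adj} with $\ell=0$, $L_0=\varnothing$ and $L_1$ the mirror of $K$. This gives the inequality.

For sharpness we may assume $k\ge0$, and we work in $D(-2)$. For $k\ge1$, join $k$ disk fibers by $k-1$ bands. This gives a disk of class $k$ bounded by the projective closure of the positive half twist times $\sigma_1\cdots\sigma_{k-1}$. The diagram is positive, with $\binom k2+k-1$ crossings and $r_k$ circles in its oriented resolution. By \cite[Theorem 1.6]{MW}, its $s$-invariant is $\binom k2+k-r_k=\lfloor k^2/2\rfloor$. For $k=0$, use the unknot. A connected sum with $T(2,2g+1)$ now adds $g$ to the genus and $2g$ to $s$.
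\end{proof}

\section{Applications}\label{sec:app}

\subsection{Surgery on an unknot}
Let $O\subset S^3$ be an unknot. A knot $K'$ in its complement determines knots $K_\pm$ in $S^3_{\pm2}(O)\cong\RP^3$.

\begin{corollary}\label{cor:surgery}
If $\lk(K',O)=k$, then
\[
s(K_-)\le s(K')+\lfloor k^2/2\rfloor\qquad\text{and}\qquad s(K_+)\ge s(K')-\lfloor k^2/2\rfloor .
\]
\end{corollary}

\begin{proof}
The trace of the $(-2)$-surgery is $D(-2)\setminus\mathring B^4$. It contains the annulus $I\times K'$, whose intersection number with $S$ is $\pm k$. Theorem~\ref{thm:adj} gives the first inequality, and the second is its mirror.
\end{proof}

\subsection{Freely $2$-periodic ribbon knots}
Let $N$ be the solid torus $S^3\setminus\nu(O)$, let $U$ be its core, and let $\tN\to N$ be the connected double cover. Inside $S^3_2(O)=\RP^3$ the curve $U$ is the class-1 unknot $U_1$. Inside the double cover $S^3$ of $\RP^3$, the preimage of $N$ is $\tN$ and the preimage $\tU$ of $U$ is an unknot.

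Framings of knots in $N$ will be measured in the original sphere $S^3\supset O$. We write $\TB$ for the maximal Thurston--Bennequin number.

\begin{lemma}\label{lem:pattern}
There is a knot $P\subset N$ with the following properties.
\begin{enumerate}[(a)]
\item $P$ has two lifts to $\tN$. Each of them, taken by itself, bounds an embedded disk in $\tN$ that induces the lift of the zero framing.
\item As a knot in $S^3$, it satisfies $\TB(P)\ge0$.
\item $P\times\{0\}$ bounds a flat topological disk in $N\times I$, inducing the zero framing.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a negative kink to the standard diagram of the right-handed trefoil $J$. Switching this crossing and one positive crossing gives an unknot $J'$. Thus $J$ is obtained from $J'$ by pushing out fingers along two disjoint arcs, to make two crossing changes of opposite signs. Choose a disk that misses $J'$ and meets each arc transversely once; for instance, join two small transverse disks by a band. Take $O$ to be its boundary.

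The unknot $J'$ lies in a ball in $N$, so it lifts to two unknots in disjoint balls of $\tN$. Each lift of either arc runs from one unknot to the other. Consequently, if we ignore one of the lifts $J^0,J^1$ of $J$, the fingers of the other can be retracted. So each lift is an unknot in a ball.

Compute linking numbers in the double cover of $S^3$ branched along $O$. The two crossing changes have opposite signs, so $\lk(J^0,J^1)=0$. The framing number of $J$ equals the framing number of $J^0$ plus $\lk(J^0,J^1)$. Hence the zero framing lifts to the zero framing, and $J$ satisfies (a).

Put $J_0=J$, let $J_{i+1}\subset\nu(J_i)$ be the untwisted positive Whitehead double of $J_i$, and let $P=J_4$. Property (a) passes from $J_i$ to $J_{i+1}$, because the untwisted double of an unknot is an unknot, and the zero framing of $J_{i+1}$ is induced by a surface in $\nu(J_i)$. We have $\TB(J)=1$, and the positive untwisted double of a knot with $\TB\ge0$ has $\TB\ge1$ \cite{AM,Rud95}. This gives (b).

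For (c), recall the standard description of a self-plumbed $2$-handle by the Whitehead link \cite{Fr}. It identifies $\nu(J_i)\times I$ with a self-plumbed handle whose attaching circle is $J_{i+1}\times\{0\}$, and whose double point loop is $J_i\times\{1\}$, both zero-framed. Therefore
\[
\bigcup_{i=0}^3\nu(J_{3-i})\times[i,i+1]\subset N\times[0,4]
\]
is a Casson tower of height four attached along $P$. By \cite[Theorem A]{CP}, such a tower contains a flat disk bounded by its framed attaching circle.
\end{proof}

Fix $n\ge1$. Let $N_1,\dots,N_{2n}\subset N\setminus U$ be disjoint thin neighborhoods of zero-framed parallel copies of $U$. In $S^3$ they lie in disjoint balls away from $U$. Put an untwisted copy $P_i$ of $P$ in $N_i$, and let $A_i\subset N_i$ be the zero-framed annulus with core $P_i$.

Working in $S^3$, push a thin finger out of $A_{2j}$ and plumb it to $A_{2j-1}$ in the standard way. This produces disjoint punctured tori $G_1,\dots,G_n$. Then form the connected sum
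\[
K'=U\#\del G_1\#\cdots\#\del G_n .
\]
By general position, the fingers and the connecting bands can be chosen to miss $O$. We define $K$ to be the image of $K'$ in $S^3_2(O)=\RP^3$. Each $\del G_j$ is null-homologous in $N$, so $\lk(K',O)=\pm1$ and $K$ is class-1.

Since $\TB(P)\ge0$, each $A_i$ is a quasipositive surface \cite{Rud95}. Plumbing and boundary connected sum preserve quasipositivity \cite{Rud98}. Thus $K'$ bounds a quasipositive Seifert surface of genus $n$. For such a knot, \cite{Liv,Shu} give
\begin{equation}\label{eq:sqp}
s(K')=2\tau(K')=2n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
(a) Each $G_j$ has two lifts $G_j^0,G_j^1$, and $\tK$ is a band sum of $\tU$ with their boundaries. Let $P_{2j-1}^\epsilon$ and $P_{2j}^\epsilon$ be the cores of the two annuli in $G_j^\epsilon$. We select one curve on each lift, in a way that is not equivariant:
\[
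P_{2j-1}^0\subset G_j^0,\qquad P_{2j}^1\subset G_j^1 .
\]
After the plumbing fingers are retracted, exactly one selected curve lies over each $N_i$. The preimages of the $N_i$ are disjoint copies of $\tN$. By Lemma~\ref{lem:pattern}(a), the selected curves bound disjoint disks in the complement of $\tU$, and these disks induce the surface framings.

Perform $2n$ saddle moves on $\tK$ to undo the band sums. Perform $2n$ more to cut each $G_j^\epsilon$ down to an annulus around its selected curve. The result consists of $\tU$ and two parallel copies of each selected curve, so it is an unlink with $4n+1$ components. Since we used $4n$ saddles, $\tK$ is ribbon.

(b) In the same way, $2n$ saddles in $\RP^3$ take $K$ to $U\cup\bigcup_j\del A_{2j-1}$. By Lemma~\ref{lem:pattern}(c), we can cap off $\del A_{2j-1}$ by two parallel flat disks in $N_{2j-1}\times I$. This gives a locally flat concordance from $K$ to $U_1$. Lift it to $I\times S^3$ and cap it with a linear disk in $B^4$.

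(c) Corollary~\ref{cor:surgery} and \eqref{eq:sqp} give $s(K)\ge2n$. The surfaces $G_j$ give a cobordism of genus $n$ between $K$ and $U_1$. By \eqref{eq:MW}, we have $2n\le s(K)\le2g_4(K)\le2n$.

(d) Lifting the last cobordism and capping it with a linear disk gives an invariant surface of genus $2n$ for the standard involution.

Conversely, suppose that $\widetilde\Sigma$ is a connected oriented surface bounded by $\tK$, invariant under a smooth involution of $B^4$ that extends the antipodal map. As in \cite{BM}, Smith theory shows that the involution has a single fixed point. This point lies on $\widetilde\Sigma$, because $\chi(\widetilde\Sigma)$ is odd. Remove a small invariant ball around it and take the quotient. We get a rational homology cobordism $Y$ from $\RP^3$ to $\RP^3$, with $\pi_1(Y)=\Z/2$ generated by either end. It contains an oriented cobordism from $U_1$ to $K$, of some genus $g$, and $\widetilde\Sigma$ has genus $2g$.

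Let $Z$ be the trace of the $(+2)$-surgery on $O$. Then $-Z$ is a negative definite cobordism from $\RP^3$ to $S^3$, containing an annulus from $K$ to $K'$. Form
\[
M=D(-2)\cup Y\cup(-Z).
\]
This manifold is simply connected, has boundary $S^3$ and $b_2=2$, and contains two disjoint spheres of square $-2$. Its intersection form is therefore $\langle-1\rangle\oplus\langle-1\rangle$.

Capping $U_1$ with a disk fiber of $D(-2)$, we obtain a surface $F\subset M$ of genus $g$ bounded by $K'$. It has intersection number $\pm1$ with each sphere, so $[F]^2=-\frac12-\frac12=-1$. Thus $[F]$ is a basis vector up to sign, and its $L^1$-norm $|[F]|$ is $1$. In a negative definite four-manifold with $b_1=0$ and boundary $S^3$, \cite[Theorem 1.1]{OS} states that
\[
2\tau(K')+|[F]|+[F]^2\le2g .
\]
By \eqref{eq:sqp} we get $g\ge n$. Hence $\widetilde\Sigma$ has genus at least $2n$.
\end{proof}

\subsection{Open problems}
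Proposition~\ref{prop:bottom} concerns only the lowest diagonal. We do not settle the following stronger statement, raised in \cite[Section 3.3]{RenDT}.

\begin{question}
Is the map $H^a(D_1)\to H^a(T_d)$ injective over $\Q$ for every $a$?
\end{question}

We used $\tau$ in Theorem~\ref{thm:periodic}(d) because Theorem~\ref{thm:adj} applies only to standard four-manifolds.

\begin{question}
Does \eqref{eq:MW} hold in every smooth $h$-cobordism from $\RP^3$ to itself?
\end{question}

\end{document}
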